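\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,enumitem,hyperref}
\usepackage[T1]{fontenc}
\usepackage[centering]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ann}{\operatorname{ann}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmmain}{Theorem}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem*{maindefin}{Definition}

\begin{document}

\title{Short proofs of Schreier growth gaps for solvable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Le Boudec and Matte Bon obtained three main lower bounds for the growth of faithful actions of finitely generated solvable groups. For a metabelian group that is not virtually abelian, the bounds are $n^2$ if the group is torsion-free or finitely presented, and $n^k$ if it has Krull dimension $k$. For a solvable group of finite Pr\"ufer rank that is not virtually nilpotent, the bound is $\exp(n)$. We give short proofs of all three. The exponential bound comes from an induction on the Hirsch length, and the polynomial bounds from a lemma on fixed points of affine maps. We also show by an example that the quadratic bound fails for torsion-free solvable groups of derived length three.
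\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be a group with a finite symmetric generating set $S$ containing the identity, and write $\vol_G(n)=|S^n|$. When $G$ acts on a set $X$, transitively or not, the \textbf{growth of the action} is the function
\[\vol_{G,X}(n)=\max_{x\in X}|S^n x|.\]
As usual, $f\preccurlyeq g$ means that $f(n)\le Cg(Cn)$ for some constant $C$.

\begin{maindefin}[\cite{LBMB}]
A function $f$ is a \textbf{Schreier growth gap} for $G$ if $f\preccurlyeq\vol_{G,X}$ whenever $G$ acts faithfully on $X$.
\end{maindefin}

By the theorem of Milnor and Wolf \cite{Mil,Wolf}, a finitely generated solvable group has exponential growth unless it is virtually nilpotent. Its faithful actions can be much smaller: the lamplighter group $C_2\wr\Z$ has one of linear growth. The study of Schreier growth gaps for solvable groups was begun by Le Boudec and Matte Bon in \cite{LBMB}. The purpose of this note is to give simpler proofs of the three main theorems of that article. We state them in their original generality and with their original numbers.

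\subsection*{Metabelian groups}

\begin{thmmain}[Le Boudec--Matte Bon]\label{t-quad}
Suppose that $G$ is finitely generated, metabelian and not virtually abelian. If $G$ is finitely presented or torsion-free, then $n^2$ is a Schreier growth gap for $G$.
\end{thmmain}

\begin{thmmain}[Le Boudec--Matte Bon]\label{t-krull}
Suppose that $G$ is finitely generated, metabelian and not virtually abelian, with Krull dimension $k$. Then $n^k$ is a Schreier growth gap for $G$.
\end{thmmain}

Here we keep three ideas from \cite[\S\S 5--6]{LBMB}: non-foldable subsets, the use of B.H.~Neumann's covering lemma, and uniform submodules obtained from associated primes. The simplification is to apply Neumann's lemma inside a single orbit of an abelian normal subgroup, where it shows that a bounded power of a group element acts trivially (Lemma \ref{l-cover}). This replaces the analysis of confined subgroups and of intersections of submodules of bounded index. The two theorems then follow without the compactness argument in the space of subgroups used for polycyclic groups in \cite[\S 3]{LBMB}, without Jacoboni's structure result for modules \cite{Jac}, and without the Bieri--Strebel theorem on tame modules \cite{BS80}. Finite presentability enters only through an elementary lemma from \cite{BS78}, also used in \cite{LBMB}, whose proof we include.

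\subsection*{Solvable groups of finite rank}

A group has \textbf{finite rank} (in the sense of Pr\"ufer) if there is a common bound on the number of elements needed to generate its finitely generated subgroups.

\begin{thmmain}[Le Boudec--Matte Bon]\label{t-rank}
Suppose that $G$ is finitely generated, solvable of finite rank, and not virtually nilpotent. Then $\exp(n)$ is a Schreier growth gap for $G$.
\end{thmmain}

The proof in \cite[\S 4]{LBMB} finds one point of $X$ that separates many group elements. It uses the structure theory of groups of finite rank, Malcev completions and their Lie algebras, a reduction to strongly irreducible extensions, and the Zariski topology. All of this can be avoided by using $h$ points instead of one, where $h$ is the Hirsch length of $G$. For torsion-free $G$ we show that any finite subset of $G$ is separated by $h$ suitable points, so that
\[\vol_G(n)\le\vol_{G,X}(n)^{h}.\]
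This imitates the classical bound $|G|\le|X|^b$ for a finite permutation group with a base of size $b$. Torsion requires only a few more lines, and we conclude, as \cite{LBMB} does, with the Milnor--Wolf theorem. Unlike the original argument, this one does not produce a non-foldable subset along the way.

\subsection*{Guidelines}

Section \ref{s-prelim} lists the classical facts that we use. No result of \cite{LBMB} is assumed. Theorem \ref{t-rank} is proved in Section \ref{s-rank}, and Theorems \ref{t-quad} and \ref{t-krull} are proved, independently of it, in Sections \ref{s-abelian} and \ref{s-metab}. Section \ref{s-example}, which is not needed for these proofs, gives a counterexample to the extension of Theorem \ref{t-quad} proposed in \cite[Conjecture 1]{LBMB}.

\section{Preliminaries}\label{s-prelim}

\subsection{Notation}

We write $[a,b]=aba^{-1}b^{-1}$. The derived series is $G=G^{(0)}\ge G^{(1)}\ge\cdots$, the stabiliser of a point $x$ is $G_x$, and the centraliser of a subgroup $N$ is $C_G(N)$.

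The \textbf{Hirsch length} of a solvable group is $h(G)=\sum_i\dim_\Q\big((G^{(i)}/G^{(i+1)})\otimes\Q\big)$. It is additive in extensions, does not increase on passing to a subgroup, and is finite if $G$ has finite rank. Finite rank is inherited by subgroups and quotients, and an abelian group of finite rank and finite exponent is finite. Finitely generated nilpotent groups are polycyclic and virtually torsion-free. A general reference for these facts is \cite{LR}.

\subsection{Classical results}

\begin{enumerate}[label=(C\arabic*)]
\item\label{c-neumann} (Neumann \cite{Neu54}.) If a group is covered by at most $r$ cosets of subgroups, then one of these subgroups has index at most $r$.
\item\label{c-hall} (Hall \cite{Hall}.) In a finitely generated abelian-by-polycyclic group, every normal subgroup is generated by finitely many conjugacy classes.
\item\label{c-mw} (Milnor \cite{Mil}, Wolf \cite{Wolf}.) If a finitely generated solvable group $G$ is not virtually nilpotent, then $\vol_G(n)\ge\lambda^n$ for some $\lambda>1$ and all $n$.
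\item\label{c-primes} (\cite[Ch.\ 4, \S 1]{Bou}.) Let $M$ be a non-zero finitely generated module over a commutative Noetherian ring. There are finitely many primes minimal over $\ann(M)$, each is the annihilator of an element of $M$, and some power of their intersection annihilates $M$.
\end{enumerate}

\subsection{Non-foldable subsets}

\begin{defin}[\cite{LBMB}]
A subset $\Lc\subset G$ is \textbf{non-foldable} if, given a faithful action of $G$ on $X$ and a finite set $\Sigma\subset\Lc$, one can find $x\in X$ such that the points $gx$, $g\in\Sigma$, are distinct. A tuple $(g_1,\dots,g_k)$ is \textbf{non-foldable} if the products $g_k^{n_k}\cdots g_1^{n_1}$, $n_i\in\Z$, are pairwise distinct and form a non-foldable subset.
\end{defin}

The condition on $x$ says that $x$ is moved by $g^{-1}g'$ for all distinct $g,g'\in\Sigma$. Non-foldability passes to subsets and subtuples, and from a subgroup to the ambient group. If $(g_1,\dots,g_k)$ is non-foldable and all $g_i$ lie in $S^C$, then $\vol_{G,X}(Ckn)\ge(2n+1)^k$ for every faithful action. Thus a non-foldable $k$-tuple gives the Schreier growth gap $n^k$.

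\section{Solvable groups of finite rank}\label{s-rank}

In this section we prove Theorem \ref{t-rank}. We begin with a lemma that is presumably well known.

\begin{lem}\label{l-power}
Let $H$ be a solvable group of finite rank, and $K$ a subgroup with $h(K)=h(H)$. Then every $g\in H$ has a positive power in $K$.
\end{lem}

\begin{proof}
We use induction on the derived length, the trivial group being the base case. Let $A$ be the last non-trivial term of the derived series of $H$. By additivity, $h(K\cap A)=h(A)$ and $h(AK/A)=h(H/A)$. The first equality says that $\bar A=A/(K\cap A)$ is a torsion group. By the second and by induction, after replacing $g$ by a positive power we have $g=ak$ with $a\in A$ and $k\in K$. Then
\[g^n=a_nk^n,\qquad\text{where}\quad a_n=a\,(kak^{-1})\cdots(k^{n-1}ak^{1-n}).\]
Since $k$ normalises $K\cap A$, all the conjugates $k^iak^{-i}$ have the same finite order $e$ in $\bar A$. So the images of the $a_n$ lie in $\{v\in\bar A: v^e=1\}$, which is finite because $\bar A$ is abelian of finite rank. Hence $g^iK=g^jK$ for some $i<j$, and $g^{j-i}\in K$.
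\end{proof}

\begin{prop}\label{p-base}
Let $G$ be a solvable group of finite rank acting faithfully on $X$, and let $P\subset G$ be finite. There is a set $F\subset X$ with $|F|\le h(\langle P\rangle)$ such that the elements of $P$ that fix $F$ pointwise generate a torsion group.
\end{prop}

\begin{proof}
We use induction on the Hirsch length of $H=\langle P\rangle$. If $H$ is a torsion group, take $F=\varnothing$. Otherwise let $g\in H$ have infinite order. As $x$ ranges over $X$, there are only finitely many subgroups $K_x=\langle P\cap G_x\rangle$. If each contained a positive power of $g$, then one positive power of $g$ would lie in all of them and would act trivially on $X$. So by Lemma \ref{l-power} there is $x$ with $h(K_x)<h(H)$. Apply the induction hypothesis to $P\cap G_x$, and add $x$ to the resulting set.
\end{proof}

\begin{cor}\label{c-ineq}
Let $G=\langle S\rangle$ be a finitely generated solvable group of finite rank acting faithfully on $X$. Let $\bar G$ be a quotient of $G$, generated by the image of $S$, in which every torsion subgroup has order at most $C$. Then for all $n$,
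\[\vol_{\bar G}(n)\le C\,\vol_{G,X}(n)^{h(G)}.\]
\end{cor}

\begin{proof}
Apply Proposition \ref{p-base} to $P=S^{2n}$. Let $F$ be the resulting set and $L$ the resulting torsion group. The elements of $S^n$ induce at most $\vol_{G,X}(n)^{|F|}$ maps $F\to X$, and if $g,g'\in S^n$ induce the same map then $g^{-1}g'\in L$. So $S^n$ is covered by at most $\vol_{G,X}(n)^{h(G)}$ cosets of $L$. The image in $\bar G$ of each coset has at most $C$ elements.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-rank}]
Let $i$ be the least integer such that $\bar G=G/G^{(i+1)}$ is not virtually nilpotent. The subgroup $A=G^{(i)}/G^{(i+1)}$ is abelian. The quotient $\bar G/A$ is finitely generated, solvable and virtually nilpotent, so it is polycyclic and has a torsion-free subgroup of some finite index $c$. By \ref{c-hall}, the torsion subgroup $T$ of $A$ is generated by finitely many conjugacy classes of $\bar G$. Thus $T$ has finite exponent, and is finite. It follows that every torsion subgroup of $\bar G$ has order at most $c|T|$. By \ref{c-mw} and Corollary \ref{c-ineq}, there is $\lambda>1$ such that every faithful action of $G$ satisfies
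\[\lambda^n\le\vol_{\bar G}(n)\le c|T|\,\vol_{G,X}(n)^{h(G)}.\qedhere\]
\end{proof}

\section{Fixed points and abelian normal subgroups}\label{s-abelian}

This section contains all that we need about actions for Theorems \ref{t-quad} and \ref{t-krull}. Throughout it, $G$ is any group and $N$ is an abelian normal subgroup of $G$.

\begin{lem}\label{l-cover}
Let $G$ act on $X$, let $O\subset X$ be an $N$-orbit, and let $P\subset G$ have finite cardinality $r$. If every point of $O$ is fixed by some element of $P$, then there is $g\in P$ such that $g^{r!}$ fixes $O$ pointwise.
\end{lem}

\begin{proof}
All points of $O$ have the same stabiliser $N_0$ in $N$. The group $V=N/N_0$, which we write additively, acts simply transitively on $O$. If $g\in P$ fixes $y\in O$, then $g$ normalises $N_0=N\cap G_y$. So $g$ induces an automorphism $\alpha_g$ of $V$, and
\[g(v+y)=\alpha_g(v)+y\qquad(v\in V).\]
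The fixed points of $g$ in $O$ therefore form a coset of $\ker(\alpha_g-1)$. These cosets cover $O$, so by \ref{c-neumann} one of the kernels has index at most $r$. For the corresponding $g$, the subgroup $W=(\alpha_g-1)V$ has order at most $r$. Now $g$ moves each point of $O$ by an element of $W$. Hence every cycle of $g$ in $O$ lies in a $W$-orbit, and has length at most $r$.
\end{proof}

We call $N$ \textbf{uniform} if $N\neq 1$ and any two non-trivial normal subgroups of $G$ contained in $N$ intersect non-trivially.

\begin{prop}\label{p-move}
Assume that $N$ is uniform, that $G/C_G(N)$ is abelian, and that $G$ acts faithfully on $X$. Let $P\subset G$ be a finite set of elements of infinite order modulo $C_G(N)$, and let $m\in N\setminus\{1\}$. Then some point of $X$ is moved by $m$ and by every element of $P$.
\end{prop}

\begin{proof}
Put $e=|P|!$. For $g\in P$, the map $a\mapsto[g^e,a]$ is a non-trivial endomorphism of $N$. It commutes with conjugation by $G$, because $G/C_G(N)$ is abelian. So its image $I_g$ is a non-trivial normal subgroup of $G$, and by uniformity so is $I=N\cap\bigcap_{g\in P}I_g$.

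Let $Y$ be the set of points moved by some element of $I$. It is $G$-invariant. If $m$ fixed $Y$ pointwise, then so would its normal closure $J$, and the non-trivial group $I\cap J$ would act trivially on $X$. So $m$ moves some $y\in Y$. As $N$ is abelian, $m$ moves every point of $O=Ny$.

If every point of $O$ were fixed by an element of $P$, then by Lemma \ref{l-cover} some $g^e$ with $g\in P$ would fix $O$ pointwise. So would all commutators $[g^e,a]$ with $a\in N$, and hence so would $I$. This contradicts $y\in Y$.
\end{proof}

The next statement contains the main criterion of \cite[\S 6.1]{LBMB}.

\begin{thm}\label{t-criterion}
Assume that $N$ is uniform and that $G/C_G(N)$ is abelian. Let $\Lc\subset G$ be a subset that projects injectively into a torsion-free subgroup of $G/C_G(N)$. Then:
\begin{enumerate}[label=\roman*)]
\item $\Lc$ is non-foldable;
\item if $m\in N$ has infinite order, then $\Lc\cdot\langle m\rangle$ is non-foldable.
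\end{enumerate}
\end{thm}

\begin{proof}
For distinct $\ell,\ell'\in\Lc$, the element $\ell^{-1}\ell'$ has infinite order modulo $C_G(N)$, so i) follows from Proposition \ref{p-move}. For ii), let $\Sigma\subset\Lc\cdot\langle m\rangle$ be finite. Since $m\in C_G(N)$, each element $g^{-1}g'$ with $g\neq g'$ in $\Sigma$ either has infinite order modulo $C_G(N)$ or is a non-trivial power of $m$. Let $P$ be the set of elements of the first kind, and let $m^s\ne1$ be a common power of those of the second kind. Proposition \ref{p-move} gives a point moved by $m^s$ and by every element of $P$. This point is moved by all the elements $g^{-1}g'$.
\end{proof}

Proposition \ref{p-move} also covers the nilpotent case, which is treated by compactness in \cite[\S 3]{LBMB}.

\begin{cor}\label{c-nilp}
If $G$ is finitely generated, virtually nilpotent and not virtually abelian, then $G$ contains a non-foldable copy of the integer Heisenberg group. In particular $G$ has a non-foldable pair.
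\end{cor}

\begin{proof}
Take a torsion-free nilpotent subgroup of finite index. It is not abelian, so we can choose in it elements $a,b$, with $a$ in its second centre, such that $c=[a,b]\neq1$. Then $c$ has infinite order and is central in $H=\langle a,b\rangle$. Every element of $H$ has the form $a^ib^jc^k$, and
\[[a^ib^jc^k,\,a^{i'}b^{j'}c^{k'}]=c^{ij'-ji'}.\]
This formula shows that the exponents are unique, so $H$ is the Heisenberg group.

Let $P\subset H\setminus\{1\}$ be finite. For large $l$, the element $u=ab^l$ commutes with no element of $P\setminus\langle c\rangle$. The subgroup $N=\langle u,c\rangle$ is abelian and contains $[H,H]$. It is uniform in $H$: since $[u^ic^k,b]=c^i$, every non-trivial normal subgroup of $H$ inside $N$ contains a non-trivial power of $c$. Every $g\in P\setminus\langle c\rangle$ has infinite order modulo $C_H(N)$, because $[g^n,u]=[g,u]^n$. Apply Proposition \ref{p-move} in $H$ to $P\setminus\langle c\rangle$ and to a common power $c^s\neq1$ of the elements of $P\cap\langle c\rangle$. In any faithful action, we obtain a point moved by every element of $P$. So $H$ is non-foldable, and so is the pair $(c,a)$.
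\end{proof}

\section{Metabelian groups}\label{s-metab}

We now deduce Theorems \ref{t-quad} and \ref{t-krull}. As in \cite{LBMB}, we obtain them in the stronger form that there is a non-foldable pair, respectively a non-foldable $k$-tuple.

\subsection{Non-foldable tuples from prime ideals}\label{ss-primes}

Suppose that $G$ is finitely generated, metabelian and not virtually abelian. Choose an abelian normal subgroup $M$ with $Q=G/M$ abelian. By \ref{c-hall}, $M$ is a non-zero finitely generated module over the Noetherian ring $\Z Q$. For a prime $\p$ minimal over $\ann(M)$, let $d(\p)$ be the torsion-free rank of the image of $Q$ in $(\Z Q/\p)^\times$, and set
\[\delta(\p)=\begin{cases}d(\p)+1&\text{if $\Z Q/\p$ has characteristic $0$,}\\ d(\p)&\text{otherwise.}\end{cases}\]
By \ref{c-primes} we can fix a submodule $N(\p)$ of $M$ isomorphic to $\Z Q/\p$. Note that $G/C_G(N(\p))$ is isomorphic to the image of $Q$ in $(\Z Q/\p)^\times$.

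\begin{prop}\label{p-tuple}
For every prime $\p$ minimal over $\ann(M)$, the group $G$ has a non-foldable $\delta(\p)$-tuple.
\end{prop}

\begin{proof}
Two non-zero ideals of a domain intersect non-trivially, so $N=N(\p)$ is uniform. Let $d=d(\p)$, and choose $g_1,\dots,g_d\in G$ whose images in $G/C_G(N)$ are independent over $\Z$. By Theorem \ref{t-criterion}, applied to $\Lc=\{g_d^{n_d}\cdots g_1^{n_1}:n_i\in\Z\}$, the tuple $(g_1,\dots,g_d)$ is non-foldable. In characteristic $0$, any non-trivial $m\in N$ has infinite order, and the same theorem shows that $(m,g_1,\dots,g_d)$ is non-foldable.
\end{proof}

\subsection{Krull dimension}

The \textbf{Krull dimension} of $G$ is that of the ring $\Z Q/\ann(M)$. It is independent of the choice of $M$ \cite[\S 2.2.3]{Jac}, although the following proof works for any choice.

\begin{proof}[Proof of Theorem \ref{t-krull}]
Choose $\p$ minimal over $\ann(M)$ such that $R=\Z Q/\p$ has dimension $k$, and let $d=d(\p)$. Let $\Lambda=\Z$ or $\mathbb F_p$ be the prime subring of $R$. The ring $R$ is generated by the image of $Q$, which contains $\Z^d$ with finite index. So $R$ is integral over a quotient of $\Lambda[T_1^{\pm1},\dots,T_d^{\pm1}]$, a ring of dimension $\delta(\p)$. Hence $k\le\delta(\p)$, and Proposition \ref{p-tuple} gives a non-foldable $k$-tuple.
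\end{proof}

\subsection{Torsion-free and finitely presented groups}

\begin{lem}\label{l-prime}
In the setting of \S\ref{ss-primes}, if $G$ is not virtually nilpotent, then $d(\p)\ge1$ for some prime $\p$ minimal over $\ann(M)$.
\end{lem}

\begin{proof}
Let $\mathfrak a$ be the intersection of these finitely many primes. By \ref{c-primes}, $\mathfrak a^cM=0$ for some $c$. If every $d(\p)$ is zero, then $Q\cap(1+\mathfrak a)$ is a subgroup of finite index in $Q$. Its preimage $G_0\le G$ has the central series $G_0\ge M\ge\mathfrak aM\ge\dots\ge\mathfrak a^cM=0$, so it is nilpotent.
\end{proof}

The next lemma is a special case of a result of Bieri and Strebel \cite[Theorem A]{BS78}. We recall the standard proof.

\begin{lem}\label{l-hnn}
Let $G$ be a finitely presented solvable group, and $K$ a normal subgroup with $G/K\cong\Z$. There are $t\in G$ and a finitely generated subgroup $B$ such that $B\le tBt^{-1}$ and $K=\bigcup_{n\ge0}t^nBt^{-n}$.
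\end{lem}

\begin{proof}
Take a finite presentation of $G$ on generators $t,a_1,\dots,a_s$ with all $a_i\in K$. The relators have exponent sum zero in $t$. After conjugation by powers of $t$, they are words in the elements $a_{i,j}=t^ja_it^{-j}$ with $0\le j\le l$, for some $l\ge1$. Let $B\le G$ be generated by these elements, let $B_0$ be generated by those with $j<l$, and let $B_1=tB_0t^{-1}\le B$. Form the HNN extension $G^*$ of $B$ along this isomorphism $B_0\to B_1$, with stable letter $\tau$. In $G^*$ we have $\tau^ja_i\tau^{-j}=a_{i,j}$ for $0\le j\le l$. So $\tau,a_1,\dots,a_s$ generate $G^*$ and satisfy the relators of $G$, and the natural map $G^*\to G$ is an isomorphism.

An HNN extension in which both associated subgroups are proper contains a non-abelian free group. Hence $B=B_0$ or $B=B_1$. Replacing $t$ by $t^{-1}$ if necessary, we get $B\le tBt^{-1}$. The subgroup $\bigcup_{n\ge0}t^nBt^{-n}$ of $K$ contains the $a_i$ and is normalised by $t$, so it equals $K$.
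\end{proof}

\begin{proof}[Proof of Theorem \ref{t-quad}]
Suppose that $G$ has no non-foldable pair. We show that $G$ is neither torsion-free nor finitely presented. By Corollary \ref{c-nilp}, $G$ is not virtually nilpotent, so Lemma \ref{l-prime} gives a prime $\p$ with $d(\p)\ge1$. By Proposition \ref{p-tuple}, $\delta(\p)\le1$. Thus $d(\p)=1$ and the ring $\Z Q/\p$ has characteristic $p>0$. This ring is infinite, since the image of $Q$ in it is infinite. So $N=N(\p)$ is an infinite abelian group of exponent $p$, and $G$ is not torsion-free.

Assume now that $G$ is finitely presented. Since $d(\p)=1$, there is a normal subgroup $K$ that contains $C_G(N)$ with finite index and satisfies $G/K\cong\Z$. Let $t$ and $B$ be as in Lemma \ref{l-hnn}, and put $F=N\cap B$. By \ref{c-hall}, $F$ is generated by finitely many conjugacy classes of $B$. These classes are finite, because $B\le K$. So $F$ is a finitely generated abelian torsion group, and is finite. But $N\le K$, so $N$ is the increasing union of the groups $t^nFt^{-n}$, which all have the same order. Hence $N$ is finite, a contradiction.
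\end{proof}

\section{An example of derived length three}\label{s-example}

Conjecture 1 of \cite{LBMB} predicts the gap $n^2$ for all finitely generated, virtually torsion-free solvable groups that are not virtually abelian. It is verified there in several cases, including that of actions with finitely many orbits. In general it fails.

\begin{prop}
There is a two-generator torsion-free solvable group $G$ of derived length three, not virtually abelian, with a faithful action such that $\vol_{G,X}(n)\le12n+3$.
\end{prop}

The group is a diagonal product in the manner of B.H.~Neumann \cite{Neu37}. Closely related solvable groups appear in \cite{BZ,JK}, and torsion-free ones in \cite{LBMB24}. We claim no novelty for this kind of group, and the point here is the growth of the action. The estimate for chains of finite graphs is of the same kind as the one in \cite[\S 2.3]{LBMBS}.

\begin{proof}
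Let $D=\langle\sigma,\rho\mid\sigma^2,\rho^2\rangle$ be the infinite dihedral group. Put $X_0=\Z$ and $X_k=D\times\Z/3k\Z$ for $k\ge1$, and call $D\times\{i\}$ the fibre $i$ of $X_k$. We define permutations $a,t$ of $X=\bigsqcup_{k\ge0}X_k$. On $X_0$, $a$ is the translation by $1$ and $t$ is the identity. On $X_k$,
\[t(w,i)=(w,i+1),\qquad a(w,0)=(\sigma w,0),\qquad a(w,k)=(\rho w,k),\]
and $a$ fixes the other fibres pointwise. The group $G=\langle a,t\rangle$ embeds in $\Z\times\prod_k(D\wr\Z/3k\Z)$, so its derived length is at most three. On $X_k$, the element $a_j=t^jat^{-j}$ acts by $\sigma$ on the fibre $j$, by $\rho$ on the fibre $j+k$, and trivially elsewhere.

\emph{Growth.} Take $S=\{1,a^{\pm1},t^{\pm1}\}$. The graph of the action on $X_0$ is a line. Ignoring loops, the graph of the action on $X_k$ is a bi-infinite chain of cycles of length $3k$. Consecutive cycles are joined by one edge, and the two attaching points on each cycle are at distance $k$. A ball of radius $n$ thus meets at most $2n/k+3$ cycles, each in at most $\min(3k,2n+1)$ points. So it has at most $6n+3(2n+1)=12n+3$ points.

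\emph{$G$ is torsion-free.} A word with exponent sum $s\ne0$ in $t$ shifts the fibres of every $X_k$ by $s$, so it has infinite order. Any other element $g$ is a word in the $a_j^{\pm1}$. Let $E\subset\Z$ be the set of indices $j$ that occur an odd number of times in this word.
\begin{itemize}
\item If $E=\varnothing$, then $g$ acts on each fibre by a power of $\sigma\rho$, and on $X_0$ by a translation. So $g$ is trivial or has infinite order.
\item If $|E|=1$, then $g$ translates $X_0$ by an odd integer, so it has infinite order.
\item If $|E|\ge2$, let $i=\max E$ and $k=\max E-\min E$. The set $E$ injects into $\Z/3k\Z$. So $g$ acts on the fibre $i$ of $X_k$ by a word in which $\sigma$ and $\rho$ both occur an odd number of times. This is an odd power of $\sigma\rho$, so $g$ has infinite order.
\end{itemize}

\emph{$G$ is not virtually abelian.} Otherwise some $t^n$ with $n\ge1$ would commute with $at^na^{-1}$, and hence with $[a,t^n]=a_0a_n^{-1}$. This would give $a_0a_n^{-1}=a_na_{2n}^{-1}$. But for $k>n$, the left side acts by $\sigma$ on the fibre $0$ of $X_k$, while the right side acts trivially there.

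Finally, $G$ is not metabelian, by Theorem \ref{t-quad}.
\end{proof}

\begin{thebibliography}{LBMBS25}

\bibitem[Bou61]{Bou}
N.~Bourbaki, \emph{Alg\`ebre commutative, Chapitres 3 et 4}, Hermann, Paris, 1961.

\bibitem[BS78]{BS78}
R.~Bieri and R.~Strebel, \emph{Almost finitely presented soluble groups}, Comment. Math. Helv. \textbf{53} (1978), 258--278.

\bibitem[BS80]{BS80}
R.~Bieri and R.~Strebel, \emph{Valuations and finitely presented metabelian groups}, Proc. London Math. Soc. (3) \textbf{41} (1980), 439--464.

\bibitem[BZ21]{BZ}
J.~Brieussel and T.~Zheng, \emph{Speed of random walks, isoperimetry and compression of finitely generated groups}, Ann. of Math. (2) \textbf{193} (2021), 1--105.

\bibitem[Hal54]{Hall}
P.~Hall, \emph{Finiteness conditions for soluble groups}, Proc. London Math. Soc. (3) \textbf{4} (1954), 419--436.

\bibitem[Jac19]{Jac}
L.~Jacoboni, \emph{Metabelian groups with large return probability}, Ann. Inst. Fourier (Grenoble) \textbf{69} (2019), 2121--2167.

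\bibitem[JK20]{JK}
L.~Jacoboni and P.~Kropholler, \emph{Soluble groups with no $\Z\wr\Z$ sections}, Ann. H. Lebesgue \textbf{3} (2020), 981--998.

\bibitem[LBMB22]{LBMB}
A.~Le~Boudec and N.~Matte~Bon, \emph{Growth of actions of solvable groups}, arXiv:2205.11924, version dated July 13, 2022.

\bibitem[LBMB24]{LBMB24}
A.~Le~Boudec and N.~Matte~Bon, \emph{Some torsion-free solvable groups with few subquotients}, Math. Proc. Cambridge Philos. Soc. \textbf{176} (2024), 279--286.

\bibitem[LBMBS25]{LBMBS}
A.~Le~Boudec, N.~Matte~Bon and V.~Salo, \emph{On the growth of actions of free products}, Groups Geom. Dyn. \textbf{19} (2025), 661--680.

\bibitem[LR04]{LR}
J.~Lennox and D.~Robinson, \emph{The theory of infinite soluble groups}, Oxford University Press, Oxford, 2004.

\bibitem[Mil68]{Mil}
J.~Milnor, \emph{Growth of finitely generated solvable groups}, J. Differential Geometry \textbf{2} (1968), 447--449.

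\bibitem[Neu37]{Neu37}
B.~H. Neumann, \emph{Some remarks on infinite groups}, J. London Math. Soc. \textbf{12} (1937), 120--127.

\bibitem[Neu54]{Neu54}
B.~H. Neumann, \emph{Groups covered by permutable subsets}, J. London Math. Soc. \textbf{29} (1954), 236--248.

\bibitem[Wol68]{Wolf}
J.~A. Wolf, \emph{Growth of finitely generated solvable groups and curvature of Riemannian manifolds}, J. Differential Geometry \textbf{2} (1968), 421--446.

\end{thebibliography}

\end{document}
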